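\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bp}[1]{\underline{BP}_{#1}}
\newcommand{\rh}{\widetilde{h}}
\newcommand{\rk}{\widetilde{K}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\map}{Map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{Acyclic Spaces with Periodic Homotopy\\at Every Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
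We compare the Morava K-theories of a space with its periodic homotopy
groups.  For each prime and each \(m\) we construct spaces of finite type,
and of arbitrarily high connectivity, which are acyclic for
\(K(0), \dotsc, K(m)\) but have non-zero \(v_n\)-periodic homotopy groups
for all \(n \ge 1\).  Thus no finite range of Morava K-theories detects even
the \(v_1\)-periodic homotopy of a space, or the K-theory of its loop space.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a prime \(p\) and a height \(n\).  There are three standard ways to
measure a simply connected space \(X\) at that height:
\begin{enumerate}
\item its Morava K-theory, \(\rk(n)_*(X)\);

\item the Morava K-theory of its loop space, \(\rk(n)_*(\Omega X)\);

\item its \(v_n\)-periodic homotopy groups.
\end{enumerate}
At height zero these vanish together, by the rational Hurewicz theorem.  At
positive heights their relationship is a central theme of Bousfield's work
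on unstable periodicity, \cite{b94,b99,b01}.

The first of these invariants sees more than one height.  Bousfield proved
in \cite{b99} that a \(K(m)\)-acyclic space is \(K(n)\)-acyclic whenever
\(1 \le n \le m\); see also \cite{w99}.  One may therefore hope that
homology at a greater height controls the other two invariants as well.
Call a space \emph{\(E(m)\)-acyclic} if it is \(K(i)\)-acyclic for
\(0 \le i \le m\).  The question is then the following.

\begin{quote}
Given \(n \ge 1\), is there an \(m\) such that every sufficiently highly
connected \(E(m)\)-acyclic space has a \(K(n)\)-acyclic loop space, or has
trivial \(v_n\)-periodic homotopy groups?
\end{quote}

The familiar examples all point towards a positive answer.  Looping an
Eilenberg-Mac Lane space costs exactly one height, \cite{rw80}.  The loop
space of an acyclic suspension is acyclic, by the James splitting.  A
\(K(1)\)-acyclic \(H\)-space with \(p\)-torsion homotopy groups has no
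\(v_1\)-periodic homotopy, \cite{bhs}.  And a simply connected \(p\)-local
space which is acyclic at all heights is contractible, \cite{b82,hr}.
Nevertheless the answer is negative, for every \(n\) and every prime.

\begin{thm}
\label{th:main}
Let \(p\) be a prime and let \(m\) and \(N\) be positive integers.  There is
a space \(X\) with the following properties.
\begin{enumerate}
\item \(X\) is \(N\)-connected and its homotopy groups are finite
\(p\)-groups.

\item \(\rk(i)_*(X) = 0\) for \(0 \le i \le m\).

\item \(\rk(n)_*(\Omega^j X) \ne 0\) for all \(n \ge 1\) and \(j \ge 1\).

\item The \(v_n\)-periodic homotopy groups of \(X\) are non-zero for all
\(n \ge 1\).
\end{enumerate}
\end{thm}

When \(m = 2\), for instance, this is a space which is invisible to elliptic
cohomology although its loop space is visible to complex K-theory.  The
theorem also shows that homological localisation of spaces can fail to
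commute with loops at every positive height that it sees.

\begin{cor}
\label{cor:loc}
Let \(L\) be localisation of spaces with respect to \(K(m)\) or \(E(m)\),
and let \(X\) be as in theorem~\ref{th:main}.  Then \(\Omega^j L X\) is
contractible, whereas \(L \Omega^j X\) has non-zero \(v_n\)-periodic
homotopy groups for \(1 \le n \le m\) and \(j \ge 1\).
\end{cor}

The model for \(\Omega X\) is McLain's group of finitary upper unitriangular
matrices with rows and columns indexed by \(\Q\), \cite{ml}.  That group is
acyclic, \cite{be}, and the reason is that an entry in position \((i,k)\)
can be written as a product of entries in positions \((i,j)\) and \((j,k)\).
To obtain a highly connected space we have to take our entries from a highly
connected space \(Y\), so there is no unit with which to factorise an entry.
In ordinary homology this is fatal.  We show that in Morava K-theory it is
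not, provided that \(Y\) is a product of suitable spaces in the
\(\Omega\)-spectrum for \(BP\).  Comparing the \(p\)-series of \(K(m)\) with
that of \(BP\) gives an identity of co-operations
\[
  b(z^{p^m}) = b(z) \gamma(z),
\]
in which neither \(b(z)\) nor \(\gamma(z)\) has a constant term.  It follows
that the coefficients of \(\gamma(z)\) generate an idempotent ideal, and
this ideal takes the place of the unit.

Section~\ref{sec:background} collects the facts that we quote.  In
section~\ref{sec:pseries} we study the idempotent ideal and prove the
algebraic result on which the rest depends,
proposition~\ref{prop:exterior}.  In section~\ref{sec:acyclic} we build an
acyclic space from it.  In section~\ref{sec:periodic} we locate the periodic
homotopy of that space and cut it down to one of finite type; this gives
theorem~\ref{th:detailed}, from which theorem~\ref{th:main} and
corollary~\ref{cor:loc} follow.

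The closest earlier result is due to Langsetmo and Stanley, \cite{ls}, who
found maps of Moore spaces which are \(K(1)\)-equivalences but not
\(v_1\)-periodic equivalences.  There the homology and the homotopy are at
the same height, and we know of no earlier example in which the homology is
at a greater height.  Barkan, Heuts, and Shi, \cite{bhs}, sharpen
Bousfield's positive results by using homology with local coefficients.
Theorem~\ref{th:main} shows that Morava K-theory at greater heights is no
substitute for local coefficients.  The opposite problem, of detecting
equivalences by periodic homotopy groups, is treated in \cite{bhm}.  We make
no claim about finite complexes, nor about the telescopic homology
\(T(i)_*(X)\) for \(i \ge 2\).

The structure of the co-operations comes from \cite{rw77} and \cite{bjw}.
Stacey and Whitehouse, \cite{sw}, equate the lowest terms of the
\(p\)-series relation to obtain an idempotent co-operation; here all of the
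terms are needed and the outcome is an ideal.  The use of an idempotent
ideal in place of a unit, and the resolutions in section~\ref{sec:pseries},
belong to almost ring theory, \cite{gr}.  That a \(\Tor\)-vanishing
condition governs the homology of matrix groups over rings without unit is
an idea of Suslin and Wodzicki, \cite{suw}.

We adopt three conventions.  Firstly, we work in the \(\infty\)-category of
spaces, so that all fibres, cofibres, and colimits are homotopy ones.
Secondly, the colimit of a diagram of based spaces is taken in based spaces;
the colimit of the underlying unbased diagram is called its \emph{total
space}.  Thirdly, unadorned tensor products and exterior powers are over
\(\F_p\).  The prime \(2\) is allowed throughout.

\section{Background}
\label{sec:background}

Nothing in this section is new.  Its purpose is to fix notation and to state
the quoted results in the form in which they will be used.

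\subsection{Periodicity and Acyclicity}

\paragraph{Periodic Homotopy Groups.}

Let \(n \ge 1\).  By \cite{hs}, a sufficiently high suspension \(V\) of a
finite complex of type \(n\) has a \(v_n\) self-map
\(v \co \Sigma^e V \to V\), with \(e > 0\); this induces an isomorphism on
\(\rk(n)_*\).  The \(v_n\)-periodic homotopy groups of a based space \(X\)
are \(v^{-1} \pi_* \map_*(V, X)\).  Whether they vanish is independent of
\(V\) and \(v\).

\paragraph{Acyclic Fibres.}

A map whose fibres are acyclic for some homology theory induces an
isomorphism in that theory.  If \(\pi\) is an abelian \(p\)-torsion group
then \(K(\pi, j)\) is \(E(m)\)-acyclic for \(j > m\); see \cite{rw80} and,
for \(p = 2\), the appendix to \cite{jw}.

\subsection{The Hopf Ring for \protect\(BP\protect\)}
\label{sec:hopf}

Fix \(m \ge 1\) and put \(q = p^m\).  We write \(h_*(-)\) for
\(K(m)_*(-)\) with \(v_m\) set equal to \(1\), and suppress its grading.
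Thus \(h_*(-)\) takes values in \(\F_p\)-vector spaces and its formal group
law is the Honda law, with \(p\)-series \(z^q\).  We write \(F\) for the
formal group law of \(BP\), and \(\bp{k}\) for
\(\Omega^\infty \Sigma^k BP\).

\paragraph{Products.}

The spaces \(\bp{k}\) have free \(p\)-local homology, concentrated in even
degrees when \(k\) is even, \cite{w73}.  Hence \(h_*(\bp{k})\) is obtained
from the free module \(BP_*(\bp{k})\) by extension of scalars.  All the
K\"unneth isomorphisms that we need arise in this way, from the
\(BP\)-module structure of \(K(m)\), so the non-commutativity of \(K(m)\) at
\(p = 2\) plays no part.  Addition and multiplication in \(BP\) induce
products \(*\) and \(\circ\) on \(h_*(\bp{*})\).  If \(y\) has even degree
and coproduct \(\sum y' \otimes y''\), with all terms of even degree, then
\begin{equation}
\label{eq:distrib}
  y \circ (a * a') = \sum (y' \circ a) * (y'' \circ a').
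\end{equation}

\paragraph{Additive Co-operations.}

Let \(Q_k\) be the quotient of \(h_*(\bp{2k})\) by the span of the elements
\(a * a' - \epsilon(a) a' - \epsilon(a') a\), where \(\epsilon\) is the
counit.  The \(\circ\)-product makes \(Q = \bigoplus_{k \in \Z} Q_k\) a
commutative ring.  We call \(k\) the \emph{weight}.  The ring \(Q\) is an
algebra over
\[
  A := \pi_*(BP)/p = \F_p[v_1, v_2, \dotsc],
\]
where \(\pi_{2j}(BP)\) has weight \(-j\).

Let \(\beta(z) = \sum \beta_i z^i\), where the \(\beta_i\) are the usual
basis of \(h_*(\CP^\infty)\).  This series is group-like, so
\(u \mapsto u_* \beta(z)\) is a continuous ring homomorphism
\(BP^{2*}(\CP^\infty) \to Q[[z]]\).  Let \(b(z) = \sum_{i \ge 1} b_i z^i\)
be the image of the orientation \(x \in BP^2(\CP^\infty)\).  The image of a
general power series \(u(x)\) is then \(u(b(z))\).

The following is the form that the main theorem of \cite{rw77} takes for
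additive co-operations; see also \cite[\S\S 16--17]{bjw}.

\begin{theorem}[Ravenel-Wilson]
\label{th:rw}
\hfill
\begin{enumerate}
\item The \(A\)-algebra \(Q\) is generated by the \(b_i\), subject only to
the relations which say that \(b(z)\) is a homomorphism from the Honda law
to \(F\).

\item For \(k \ge 1\), the homology suspension embeds \(Q_k\) in
\(h_*(\bp{2k+1})\), and \(h_*(\bp{2k+1})\) is the exterior algebra on its
image.
\end{enumerate}
\end{theorem}

\paragraph{Modules.}

Choose an \(E_1\)-structure on the ring spectrum \(BP\), for example that of
\cite{bm}.  Since \(\Omega^\infty\) is lax monoidal, multiplication makes
\[
  M := \bp{0}
\]
a monoid in based spaces under the smash product.  By an \emph{\(M\)-module}
we mean a module over this monoid in based spaces.  Colimits of
\(M\)-modules are computed in based spaces, and a point of a right
\(M\)-module \(S\) determines a map of modules \(M \to S\).  If \(U\) is a
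left \(BP\)-module then \(\Omega^\infty U\) is a left \(M\)-module.  The
relative smash product \(S \wedge_M Z\) is the realisation of the bar
construction and preserves colimits in each variable.

\subsection{Commutative Algebra}

\paragraph{Koszul Homology.}

For a module \(D\) over \(\F_p[y_1, y_2, \dotsc]\) we write \(H_*(y; D)\)
for the homology of the Koszul complex on all of the \(y_i\).  It commutes
with filtered colimits, and the \(y_i\) act on it as zero.

\begin{lemma}
\label{lem:koszul}
Let \(y_1, y_2, \dotsc\) be elements of a commutative \(\F_p\)-algebra
\(\Gamma\), and let \(D\) and \(D'\) be \(\Gamma\)-modules.  If
\(H_*(y; D) = 0\) and every \(y_i\) annihilates \(D'\) then
\(\Tor^\Gamma_*(D', D) = 0\).
\end{lemma}

\begin{proof}
Let \(C\) be the Koszul complex over \(\Gamma\).  The differential of
\(D' \otimes_\Gamma C\) is zero, so \(D'\) is a summand of it.  Hence
\(D' \otimes^L_\Gamma D\) is a summand of
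\(D' \otimes^L_\Gamma (C \otimes_\Gamma D) \simeq 0\).
\end{proof}

\paragraph{Perfect Rings.}

An \(\F_p\)-algebra is \emph{perfect} if its Frobenius map is bijective.  If
\(R \to R'\) and \(R \to R''\) are maps of perfect rings then
\begin{equation}
\label{eq:perfect}
  \Tor^R_i(R', R'') = 0 \quad \text{for } i > 0;
\end{equation}
see \cite[Lemma 3.16]{bs}.

\section{Consequences of the \protect\(p\protect\)-Series}
\label{sec:pseries}

This section is purely algebraic.  We show that \(Q\) differs from a perfect
ring by only \(m - 1\) relations, and that these relations have no effect on
the relevant \(\Tor\) groups in weights \(k \ge m\).  We then pass from
\(Q_k\) to its exterior powers.

\subsection{A Presentation}

Let \(x_0, x_1, \dotsc\) be indeterminates of weight \(1\).  Define
\(c_j \in A[x_0, x_1, \dotsc]\) by
\[
  [p]_F \Big( \sideset{}{^F}\sum_{i \ge 0} x_i z^{p^i} \Big)
  = \sideset{}{^F}\sum_{j \ge 1} c_j z^{p^j}.
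\]
Over \(A\) the \(p\)-series of \(F\) is a power series in the \(p\)th power
of its argument, so each \(c_j\) lies in \(A[x_0^p, x_1^p, \dotsc]\).  Put
\[
  r_j = \begin{cases}
    c_j & \text{if } 1 \le j < m, \\
    c_j - x_{j-m} & \text{if } j \ge m.
  \end{cases}
\]
Each \(r_j\) has weight \(1\) and lies in the ideal generated by the
\(x_i\).

\begin{lemma}
\label{lem:presentation}
There is an isomorphism \(Q \cong A[x_0, x_1, \dotsc]/(r_1, r_2, \dotsc)\)
under which \(b(z) = \sum^F x_i z^{p^i}\).  The Koszul complex over
\(A[x_0, x_1, \dotsc]\) on any set of the \(r_j\) has no homology in
positive degrees.
\end{lemma}

\begin{proof}
We use Cartier theory, \cite{ha}.  The Cartier module of the Honda law has
one generator and the one relation \(\mathbf{F} = \mathbf{V}^{m-1}\).  So
over any \(A\)-algebra the homomorphisms from the Honda law to \(F\) are the
\(p\)-typical curves \(b(z) = \sum^F x_i z^{p^i}\) with
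\(\mathbf{F} b = \mathbf{V}^{m-1} b\).  In characteristic \(p\) we have
\(\mathbf{V} \mathbf{F} = p\), and \(\mathbf{V}\) is injective.  The
condition is therefore equivalent to
\begin{equation}
\label{eq:pseries}
  [p]_F(b(z)) = b(z^q),
\end{equation}
that is, to the vanishing of the \(r_j\).  The first statement now follows
from theorem~\ref{th:rw}.

Give \(x_i\) degree \(p^i\) and \(A\) degree \(0\), so that \(c_j\) is
homogeneous of degree \(p^j\).  For reasons of degree and weight,
\(c_1, \dotsc, c_k\) lie in
\(\F_p[v_1, \dotsc, v_k, x_0, \dotsc, x_{k-1}]\).  Over a field the order
of a composite of power series is the product of their orders.  So the zero
locus of \(c_1, \dotsc, c_k\) is the union over \(0 \le a \le k\) of the
subspaces
\[
  v_1 = \dotsb = v_a = 0, \qquad x_0 = \dotsb = x_{k-a-1} = 0.
\]
It has codimension \(k\), so \(c_1, \dotsc, c_k\) is a regular sequence.
Its terms are homogeneous for the grading by twice the degree minus the
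weight, in which every variable is positive.  Hence every subsequence is
regular too.

The component of \(r_j\) of highest degree is \(c_j\).  Thus the Koszul
complex on finitely many \(r_j\) has an exhaustive increasing filtration by
degree, bounded below, whose associated graded is the Koszul complex on the
corresponding \(c_j\).  This proves the second statement for finite sets,
and the general case is a filtered colimit of these.
\end{proof}

Let
\[
  g(x) = \frac{[p]_F(x) - p x}{x} = \sum_{j \ge 1} a_j x^j
  \in \widetilde{BP}{}^0(\CP^\infty),
\]
so that \(a_j \in \pi_{2j}(BP)\), and put \(\gamma(z) = g(b(z))\).  The
coefficients of \(\gamma(z)\) have weight \(0\) and lie in the ideal
generated by the \(x_i\).  Already in \(A[x_0, x_1, \dotsc][[z]]\) we have
\begin{equation}
\label{eq:factor}
  [p]_F(b(z)) = b(z) \gamma(z).
\end{equation}

\subsection{Firm Modules}

Let \(A' = \F_p[v_1^{1/p^\infty}, v_2^{1/p^\infty}, \dotsc]\), with weights
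in \(\Z[1/p]\).  This is a free graded \(A\)-module having \(A\) as a
summand.  Define
\[
  P = A'[x_0, x_1, \dotsc]/(r_m, r_{m+1}, \dotsc), \qquad
  Q' = A' \otimes_A Q = P/(r_1, \dotsc, r_{m-1}).
\]

\begin{lemma}
\label{lem:perfect}
The ring \(P\) is perfect.
\end{lemma}

\begin{proof}
Each \(c_j\) has a \(p\)th root in \(A'[x_0, x_1, \dotsc]\).  Let \(\sigma\)
be the endomorphism of this ring which takes \(p\)th roots on \(A'\) and
sends \(x_i\) to \(c_{i+m}^{1/p}\).  Modulo \((r_m, r_{m+1}, \dotsc)\) we
have \(\sigma(u)^p \equiv u\) for all \(u\), since this holds on generators.
Consequently, for \(j \ge m\),
\[
  \sigma(r_j) = \sigma(c_j^{1/p})^p - c_j^{1/p} \equiv 0.
\]
So \(\sigma\) descends to \(P\), where it is inverse to the Frobenius map.
\end{proof}

Let \(R\) be the weight zero part of \(P\); it is again perfect.  Setting
the \(x_i\) to zero gives a map \(P \to A'\), and in weight zero a map
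\(R \to \F_p\).  Let \(\ia \subseteq R\) be the kernel of the latter.

\begin{defn}
An \(R\)-module \(D\) is \emph{firm} if \(\Tor^R_i(R/\ia, D) = 0\) for all
\(i \ge 0\).
\end{defn}

\begin{proposition}
\label{prop:firm}
The module \(Q'_k\) is firm for \(k \ge m\).
\end{proposition}

\begin{proof}
The coefficients of \(\gamma(z)\) lie in \(\ia\).  So by \eqref{eq:factor}
every \(c_j\) vanishes in \(P/\ia P\), and hence so does every
\(x_i = c_{i+m}\).  Thus \(P/\ia P = A'\).  By \eqref{eq:perfect} the higher
\(\Tor\) groups \(\Tor^R_i(R/\ia, P)\) vanish.  As \(A'\) is zero in
positive weights, \(P_j\) is firm for every \(j > 0\).

By lemma~\ref{lem:presentation} the Koszul complex over \(P\) on
\(r_1, \dotsc, r_{m-1}\) is a resolution of \(Q'\).  In weight \(k\) its
terms are sums of copies of \(P_k, P_{k-1}, \dotsc, P_{k-m+1}\), and for
\(k \ge m\) these are all firm.
\end{proof}

For \(t \in \ia\) define the \(Q'_0\)-module
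\[
  I_t = \colim \Big( Q'_0 \xrightarrow{t^{(p-1)/p}} Q'_0
  \xrightarrow{t^{(p-1)/p^2}} Q'_0 \to \dotsb \Big).
\]

\begin{lemma}
\label{lem:resolution}
A \(Q'_0\)-module which is firm over \(R\) has a left resolution by direct
sums of modules \(I_t\) with \(t \in \ia\).
\end{lemma}

\begin{proof}
The roots of \(t\) lie in \(\ia\), so they act as zero on
\(\Tor^R_*(R/\ia, Q'_0)\).  Hence \(I_t\) is firm.  For an element \(u\) of
a \(Q'_0\)-module \(D\), the elements \(t^{1/p^j} u\), \(j \ge 0\), define a
map \(I_t \to D\) whose image contains \(t u\).  If \(D\) is firm then
\(D = \ia D\), so \(D\) is a quotient of a direct sum of modules \(I_t\).
The kernel is firm by the long exact sequence, and we repeat.
\end{proof}

\subsection{Exterior Powers}

Fix \(d \ge 1\) and put \(G(z) = \gamma(z)^d \in Q_0[[z]]\).  For
\(s \ge 1\) define symmetric tensors \(y_i \in Q_0^{\otimes s}\) by
\begin{equation}
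\label{eq:yi}
  \sum_{i \ge 1} y_i z^i = G(z) \otimes \dotsb \otimes G(z).
\end{equation}
If \(D\) is a \(Q_0\)-module then \(\Lambda^s D\) is the image of the
antisymmetrising operator on \(D^{\otimes s}\), and so symmetric tensors act
on it.  In this way \(\Lambda^s D\) is a module over
\(\F_p[y_1, y_2, \dotsc]\), naturally in \(D\).  We need to know that the
\(y_i\) generate a large ideal.

\begin{lemma}
\label{lem:content}
Let \(t_1, \dotsc, t_s \in \ia\) and let
\(\tau = t_1 \otimes \dotsb \otimes t_s \in (Q'_0)^{\otimes s}\).  Let
\(\Pi\) be a subgroup of \(\Sigma_s\) which fixes \(\tau\), and let
\(\Gamma \subseteq (Q'_0)^{\otimes s}\) be its ring of invariants.  Then
\(\tau^{|\Pi|}\) lies in the ideal of \(\Gamma\) generated by the \(y_i\).
\end{lemma}

\begin{proof}
In \(Q[[z]]\), equations \eqref{eq:pseries} and \eqref{eq:factor} give
\(b(z^q) = b(z) \gamma(z)\).  Therefore
\[
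  \gamma(z^q) = \sum_{j \ge 1} a_j b(z)^j \gamma(z)^j,
\]
which is a multiple of \(\gamma(z)\) in \(Q_0[[z]]\).  We draw two
conclusions.  The first is that \(G(z)\) divides \(G(z^{q^j})\) in
\(Q_0[[z]]\) for every \(j\).  The second is that \(G(z)\) divides
\[
  b(z^{q^d}) = b(z) \gamma(z) \gamma(z^q) \dotsm \gamma(z^{q^{d-1}}).
\]
So the ideal of \(Q'\) generated by the coefficients of \(G(z)\) contains
every \(x_i\).  Taking components of weight zero, the ideal that they
generate in \(Q'_0\) contains the image of \(\ia\).

Now work in the quotient of \((Q'_0)^{\otimes s}\) by the \(y_i\).  Let
\(G_l(z) = \sum_n e_n z^n\) be the copy of \(G(z)\) in the \(l\)th tensor
factor.  We claim that if \(G_l(z) u(z) = 0\) for a power series \(u(z)\)
then \(e_n u(z) = 0\) for every \(n\).  Indeed, suppose that this is known
for the coefficients before \(e_n\).  Since \(G_l(z)\) divides
\(G_l(z^{q^j})\),
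\[
  0 = G_l(z^{q^j}) u(z) = z^{n q^j} \big( e_n u(z) + O(z^{q^j}) \big),
\]
and the claim follows on letting \(j\) grow.

By \eqref{eq:yi}, \(G_1(z) \dotsm G_s(z) = 0\).  Applying the claim to each
factor in turn shows that any product of one coefficient from each
\(G_l(z)\) is zero.  Hence \(\tau\) is zero in the quotient.

We can therefore write \(\tau = \sum y_i u_i\), a finite sum with
\(u_i \in (Q'_0)^{\otimes s}\).  Then
\[
  \tau^{|\Pi|} = \prod_{\pi \in \Pi} \sum_i y_i \, \pi(u_i).
\]
The right-hand side is a homogeneous polynomial of positive degree in the
\(y_i\) whose coefficients are \(\Pi\)-invariant.
\end{proof}

\begin{proposition}
\label{prop:exterior}
Let \(D\) be a direct sum of modules \(Q_k\) with \(k \ge m\).  Then
\(H_*(y; \Lambda^s D) = 0\) for all \(s \ge 1\).
\end{proposition}

\begin{proof}
As a \(Q_0\)-module, \(D\) is a summand of the corresponding sum \(D'\) of
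modules \(Q'_k\), so it is enough to treat \(D'\).  By
proposition~\ref{prop:firm}, lemma~\ref{lem:resolution}, and the Dold-Kan
correspondence there is a simplicial resolution \(D_\bullet \to D'\) whose
terms are direct sums of modules \(I_t\).  It is a homotopy equivalence of
simplicial vector spaces, so \(\Lambda^s D_\bullet \to \Lambda^s D'\) is a
resolution too.  Each of its terms is a direct sum of modules
\[
  \Lambda^{s_1} I_{t_1} \otimes \dotsb \otimes \Lambda^{s_l} I_{t_l},
  \qquad s_1 + \dotsb + s_l = s,
\]
and it remains to show that these have no Koszul homology.

Let \(\Pi = \Sigma_{s_1} \times \dotsb \times \Sigma_{s_l}\), with ring of
invariants \(\Gamma\).  The module above is a sequential colimit of copies
of the \(\Gamma\)-module
\(C = \Lambda^{s_1} Q'_0 \otimes \dotsb \otimes \Lambda^{s_l} Q'_0\), the
\(j\)th map being multiplication by
\[
  \tau_j = \big(t_1^{(p-1)/p^j}\big)^{\otimes s_1} \otimes \dotsb \otimes
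  \big(t_l^{(p-1)/p^j}\big)^{\otimes s_l}.
\]
Choose \(e\) with \(p^e \ge |\Pi|\).  Since \(\tau_j = \tau_{j+e}^{p^e}\),
lemma~\ref{lem:content} puts \(\tau_j\) in the ideal of \(\Gamma\) generated
by the \(y_i\).  That ideal annihilates \(H_*(y; C)\).  So every map in the
sequence is zero on Koszul homology.
\end{proof}

\section{Building an Acyclic Space}
\label{sec:acyclic}

From now on we take \(d > m\).  Choose a free left \(BP\)-module \(U\) of
finite type, with generators in even degrees at least \(2d\), and a module
map \(U \to BP\) which is onto on \(\pi_j\) for all \(j \ge 2d\).  Applying
\(\Omega^\infty\) gives a map of left \(M\)-modules
\[
  \mu \co Y := \Omega^\infty U \to M.
\]
The space \(Y\) is \((2d-1)\)-connected.  For a right \(M\)-module \(T\) we
obtain natural maps
\[
  T \wedge Y \to T \wedge_M Y \xrightarrow{\mu} T,
\]
and we denote their composite by \(\alpha\).

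\subsection{A Vanishing Criterion}

\begin{proposition}
\label{prop:vanishing}
Let \(T\) be a right \(M\)-module for which
\(\alpha_* \co \rh_*(T \wedge Y) \to \rh_*(T)\) is zero.  Then
\(\rh_*(T \wedge_M Y) = 0\).
\end{proposition}

\begin{proof}
The class \(g(x)^d\) is a based map \(\CP^\infty \to M\).  Let
\(y_i \in \rh_*(M)\) be the image of \(\beta_i\), for \(i \ge 1\).  The
coefficients of \(g(x)^d\) have degree at least \(2d\), and
\(U^*(\CP^\infty) = U^*[[x]]\), so the map lifts to \(Y\).  By hypothesis,
then, the \(y_i\) annihilate the \(\rh_*(M)\)-module \(\rh_*(T)\).

As \(Y\) is connected, it is the realisation of the \v{C}ech nerve of
\(* \to Y\).  This is a simplicial left \(M\)-module with terms
\((\Omega Y)^{\times j}\).  It therefore suffices to prove that
\(\rh_*(T \wedge_M Z) = 0\) when \(Z\) is one of these terms.  Such a \(Z\)
is a product, of finite type, of spaces \(\bp{2k+1}\) with
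\(k \ge d - 1 \ge m\).  By theorem~\ref{th:rw},
\[
  \rh_*(Z) = \bigoplus_{s \ge 1} \Lambda^s D,
\]
where \(D\) is the sum of the corresponding \(Q_k\).

The homology suspension commutes with \(\circ\)-multiplication, so the
series \((g^d)_* \beta(z)\) acts on \(D\) through its image in
\(Q_0[[z]]\), which is \(G(z)\).  This series is group-like.  Hence by
\eqref{eq:distrib} the \(y_i\) act on \(\Lambda^s D\) as in \eqref{eq:yi}.
Proposition~\ref{prop:exterior} and lemma~\ref{lem:koszul} now show that
\[
  \Tor^{\rh_*(M)}_*\big(\rh_*(T), \rh_*(Z)\big) = 0.
\]
This is the \(E^2\)-term of the bar spectral sequence, which converges to
\(\rh_*(T \wedge_M Z)\).
\end{proof}

\subsection{Attaching a Cell}

By a \emph{family} we mean a space \(B\) together with a functor \(S\) from
\(B\) to right \(M\)-modules.  A map of families \((B, S) \to (B', S')\)
consists of a map \(f \co B \to B'\) and a natural transformation
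\(S \to f^* S'\).  A family has an associated right \(M\)-module
\[
  T = \colim_B S.
\]
The following construction attaches a free \(1\)-cell to \(S\) in all the
ways that \(Y\) allows.  It corresponds to adding a column to a triangular
matrix.

\begin{defn}
For a family \((B, S)\), let \(\mathcal{E}(B, S) = (B', S')\) be the
following family.  The space \(B'\) is the total space of
\(b \mapsto S_b \wedge_M Y\).  At a point \((b, u)\) of \(B'\), the module
\(S'_{(b,u)}\) is the cofibre of the map \(M \to S_b\) determined by the
point \(\mu(u) \in S_b\).
\end{defn}

This is an endofunctor of the category of families.  There is a natural
projection \(\pi \co B' \to B\), with a natural section \(\iota\) given by
the basepoints.  We have \(\iota^* S' = S \vee \Sigma M\), so \(\iota\) and
the inclusion of \(S\) define a natural transformation
\(\eta \co 1 \to \mathcal{E}\).  There is also a natural cofibre sequence
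\begin{equation}
\label{eq:cofibre}
  B \xrightarrow{\iota} B' \to T \wedge_M Y.
\end{equation}

Give \(Y\) a cell structure with a single \(0\)-cell and let \(Y^{(j)}\) be
its \(j\)-skeleton.  Write \(T' = \colim_{B'} S'\).

\begin{lemma}
\label{lem:killing}
For \(j \ge 1\), the map \(\eta_* \co \rh_*(T) \to \rh_*(T')\) carries
\(\alpha_* \rh_*(T \wedge Y^{(j)})\) into
\(\alpha_* \rh_*(T' \wedge Y^{(j-1)})\).
\end{lemma}

\begin{proof}
Let \(C = S \wedge Y^{(j)}\), a functor from \(B\) to based spaces with
colimit \(T \wedge Y^{(j)}\).  Let \(C_+\) be the result of adding a
disjoint basepoint to each of its values.  The total space of \(C\) maps to
\(B'\) over \(B\).  Together with \(\pi^* S \to S'\) this gives a map of
right \(M\)-modules
\[
  \kappa \co \colim_B (C_+ \wedge S) \to T'.
\]
Let \(\lambda\) be the composite
\[
  \colim_B (C_+ \wedge C) = \colim_B (C_+ \wedge S) \wedge Y^{(j)}
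  \xrightarrow{\kappa \wedge 1} T' \wedge Y^{(j)}
  \xrightarrow{\alpha} T'.
\]
Thus \(\lambda\) sends a pair \((u, u')\) over \(b\) to the point
\(\alpha(u')\) of \(S'_{(b,u)}\).

There are two natural maps \(i, \Delta \co C \to C_+ \wedge C\), given by
\(i(u) = (*, u)\) and \(\Delta(u) = (u, u)\).  On colimits,
\(\lambda i = \eta \alpha\).  On the other hand, the definition of \(S'\) as
a cofibre provides a path from \(\alpha(u)\) to the basepoint in
\(S'_{(b,u)}\), naturally in \((b, u)\).  So \(\lambda \Delta\) becomes null
on \(\colim_B C_+\).  The cofibre sequence \(S^0 \to C_+ \to C\) has a
natural stable splitting, coming from the retraction \(C_+ \to S^0\).  Hence
\(\colim_B C_+ \to \colim_B C\) is onto in homology and
\(\lambda_* \Delta_* = 0\).  For \(\xi \in \rh_*(T \wedge Y^{(j)})\) we
conclude that
\begin{equation}
\label{eq:difference}
  \eta_* \alpha_* \xi = \lambda_* (i_* \xi - \Delta_* \xi).
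\end{equation}

Use the same splitting to write \(C_+ \wedge C\) stably as
\(C \vee (C \wedge C)\).  The components of \(\Delta - i\) are zero and the
reduced diagonal of \(C\).  The latter is the smash product of the reduced
diagonals of \(S\) and of \(Y^{(j)}\).  By cellular approximation, the
reduced diagonal of \(Y^{(j)}\) factors through
\(Y^{(j)} \wedge Y^{(j-1)}\).  Our splitting involves only the first factor
of \(C_+ \wedge C\), so \(i_* \xi - \Delta_* \xi\) comes from the homology
of \(\colim_B (C_+ \wedge S) \wedge Y^{(j-1)}\).  The lemma follows from
\eqref{eq:difference} and the definition of \(\lambda\).
\end{proof}

\subsection{Ordered Sets}

Finite totally ordered sets and order-preserving injections form, under
concatenation, the free monoidal category on an object with a map from the
unit.  So \((\mathcal{E}, \eta)\) determines a functor
\(J \mapsto (B_J, S_J)\) from this category to families, with
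\[
  (B_\emptyset, S_\emptyset) = (*, *), \qquad
  (B_{J^+}, S_{J^+}) = \mathcal{E}(B_J, S_J).
\]
Here \(J^+\) is \(J\) with a greatest element adjoined; the inclusion
\(J \subset J^+\) induces \(\eta\), and the second identity is natural in
\(J\).  Let \(T_J\) be the associated module.

Each \(B_J\) is based by \(B_\emptyset\).  The value of \(S_J\) at the
basepoint is \(\bigvee_J \Sigma M\), and an inclusion of ordered sets
induces the inclusion of wedge summands.  The fibre of
\(\pi \co B_{J^+} \to B_J\) is therefore \(\bigvee_J \Sigma Y\).  By
induction, \(B_J\) is \(2d\)-connected and \(p\)-local.

For an infinite totally ordered set \(J\) we define \(B_J\) and \(T_J\) as
colimits over the finite subsets.  The maps \(\pi\) and \(\iota\) and the
cofibre sequence \eqref{eq:cofibre} pass to these colimits.

\begin{proposition}
\label{prop:section}
If \(J\) has no greatest element then \(\iota \co B_J \to B_{J^+}\) induces
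an isomorphism on \(h_*\).
\end{proposition}

\begin{proof}
A class in \(\rh_*(T_J \wedge Y^{(j)})\) comes from a finite subset of
\(J\), and we can adjoin a greater element of \(J\) to that subset.  So
lemma~\ref{lem:killing} gives
\[
  \alpha_* \rh_*(T_J \wedge Y^{(j)}) \subseteq
  \alpha_* \rh_*(T_J \wedge Y^{(j-1)}).
\]
As \(Y^{(0)}\) is a point, \(\alpha_*\) is zero on \(\rh_*(T_J \wedge Y)\).
Now apply proposition~\ref{prop:vanishing} and \eqref{eq:cofibre}.
\end{proof}

\begin{proposition}
\label{prop:acyclic}
The space \(B_\Q\) is \(K(i)\)-acyclic for \(1 \le i \le m\).
\end{proposition}

\begin{proof}
The construction of \(B_\Q\) involves \(m\) only through the inequality
\(d > m\), so it suffices to treat \(i = m\).  We show by induction on the
size of a finite set \(J \subset \Q\) that \(\rh_*(B_J) \to \rh_*(B_\Q)\) is
zero.  This is clear if \(J\) is empty.

Otherwise let \(r\) be the greatest element of \(J\), and let \(I\) be the
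set of rationals less than \(r\).  Then \(J \subset I \cup \{r\} = I^+\).
By proposition~\ref{prop:section}, \(\iota_* \pi_*\) is the identity of
\(\rh_*(B_{I^+})\).  By the naturality of \(\pi\), the image of
\(\rh_*(B_J)\) in \(\rh_*(B_{I^+})\) is therefore contained in that of
\(\rh_*(B_{J \setminus \{r\}})\).  The latter maps to zero in
\(\rh_*(B_\Q)\) by the inductive hypothesis.
\end{proof}

\section{Loop Spaces and Periodic Homotopy}
\label{sec:periodic}

\subsection{A Matrix Entry}

To see that \(\Omega B_\Q\) is far from acyclic we read off one entry of the
monodromy of \(S\).

\begin{proposition}
\label{prop:entry}
The map \(\mu \co Y \to \bp{0}\) factors through \(\Omega B_\Q\).
\end{proposition}

\begin{proof}
Let \(J \subset \Q\) be a finite set containing \(0\) and \(1\).  The loop
space \(\Omega B_J\) acts on \(\bigvee_J \Sigma M\) by \(M\)-module maps.
Restricting to the summand indexed by \(1\) and projecting to the summand
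indexed by \(0\) gives a based map
\[
  \rho_J \co \Omega B_J \to \map_M(\Sigma M, \Sigma M) = \Omega \Sigma \bp{0}
  \to \Omega \bp{1} = \bp{0}.
\]
An inclusion \(J \subset J'\) induces an \(\Omega B_J\)-equivariant
inclusion of wedge summands, so \(\rho_{J'}\) restricts to \(\rho_J\) up to
homotopy.  Writing \(\Q\) as the union of an increasing sequence of finite
sets, we obtain \(\rho \co \Omega B_\Q \to \bp{0}\) extending
\(\rho_{\{0,1\}}\).

Now \(B_{\{0\}}\) is a point and \(S_{\{0\}} = \Sigma M\).  So
\(B_{\{0,1\}} = \Sigma Y\), and the module at \(u \in \Sigma Y\) is
\(\Sigma M\) with a free \(1\)-cell attached, running from the basepoint to
\((\Sigma \mu)(u)\).  Transport around a loop \(\omega\) changes this cell
by the loop \((\Sigma \mu) \omega\), traversed in a direction which depends
only on conventions.  Hence the composite of \(\rho_{\{0,1\}}\) with
\(Y \to \Omega \Sigma Y\) is \(\pm \mu\).  We replace \(\rho\) by \(-\rho\)
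if necessary.
\end{proof}

It is convenient to have a name for what this provides.

\begin{defn}
A \emph{witness of height \(n\)} in a based space \(X\) is a map
\(\Sigma V \to X\), where \(V\) is a finite complex of type \(n\) with a
\(v_n\) self-map, whose adjoint \(V \to \Omega X\) is non-zero on
\(\rk(n)_*\).
\end{defn}

Any lift of a witness along a map \(X' \to X\) is again a witness.  Let
\(W\) be the fibre of the map from \(B_\Q\) to its rationalisation.

\begin{proposition}
\label{prop:witness}
The space \(W\) is \((2d-1)\)-connected and \(E(m)\)-acyclic, and its
homotopy groups are \(p\)-torsion.  For each \(n \ge 1\) it has witnesses of
height \(n\) with arbitrarily highly connected domains.
\end{proposition}

\begin{proof}
The claims about homotopy groups hold because \(B_\Q\) is \(2d\)-connected
and \(p\)-local; in particular \(W\) is rationally acyclic.  The fibre of
\(W \to B_\Q\) is a simply connected rational space, so it is
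\(K(i)\)-acyclic for \(i \ge 1\).  Hence \(W\) is \(E(m)\)-acyclic by
proposition~\ref{prop:acyclic}.

Take the smash product of a finite \(p\)-local spectrum of type \(n\) with
its dual.  Its evaluation map to the sphere is onto in \(K(n)\)-homology.
For large \(e = 2j(p^n - 1)\), the \(e\)-fold suspension of this map is
realised by a map of spaces \(V \to S^e\), where \(V\) has a \(v_n\)
self-map and is as highly connected as we please.  The map
\(v_n^j \co S^e \to \bp{0}\) is non-zero on \(\rk(n)_*\), because \(v_n^j\)
is non-zero in \(\pi_* K(n)\).  For \(e \ge 2d\) it lifts to \(Y\), and so
by proposition~\ref{prop:entry} it factors through \(\Omega B_\Q\).  The
adjoint of \(V \to S^e \to \Omega B_\Q\) is thus a witness in \(B_\Q\).  It
lifts to \(W\) since \(V\) is rationally acyclic.
\end{proof}

\subsection{Finite Type}

The homotopy groups of \(W\) need not be finite.  We correct this by using
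the acyclicity of Eilenberg-Mac Lane spaces to push new cells into higher
and higher dimensions.

\begin{theorem}
\label{th:detailed}
For all positive integers \(m\) and \(N\) there is an \(N\)-connected
\(E(m)\)-acyclic space \(X\), whose homotopy groups are finite \(p\)-groups,
which has a witness of height \(n\) for every \(n \ge 1\).
\end{theorem}

\begin{proof}
We may assume that \(N > m\), and we take \(d > N\).  Call a space
\emph{torsion} if it is \(N\)-connected and its homotopy groups are
\(p\)-torsion.  We construct finite torsion complexes
\(X_0 \subseteq X_1 \subseteq \dotsb\), a tower
\(\dotsb \to W_1 \to W_0\) of \(E(m)\)-acyclic torsion spaces whose
successive fibres are Eilenberg-Mac Lane spaces, and compatible
\((N+j)\)-connected maps \(X_j \to W_j\).  Start with \(X_0 = *\) and
\(W_0 = W\).

Suppose that \(X_j \to W_j\) is given.  The homotopy groups of its fibre are
\(p\)-torsion, so each of their elements extends over a mod \(p^r\) Moore
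space for some \(r\).  Killing these groups one dimension at a time, we may
take \(W_j\) to be built from \(X_j\) by attaching cones on such Moore
spaces, all of the new cells having dimension greater than \(N + j\).  The
subcomplexes consisting of \(X_j\) and finitely many of these cones are
finite torsion complexes, and \(W_j\) is their filtered union.

A witness of height \(j + 1\) in \(W\) with sufficiently highly connected
domain lifts to \(W_j\).  Moreover \(\rk(i)_*(X_j)\) is finitely generated,
and for \(i \le m\) it maps to zero in \(\rk(i)_*(W_j)\).  So we can choose
one of the subcomplexes above, \(X_{j+1}\), such that:
\begin{enumerate}
\item \(X_{j+1} \to W\) lifts a witness of height \(j + 1\) in \(W\);

\item \(\rk(i)_*(X_j) \to \rk(i)_*(X_{j+1})\) is zero for
\(0 \le i \le m\).
\end{enumerate}
The map \(X_{j+1} \to W_j\) is \((N+j)\)-connected.  The first stage of its
Moore-Postnikov tower is a factorisation \(X_{j+1} \to W_{j+1} \to W_j\), in
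which the first map is \((N+j+1)\)-connected and the second has fibre
\(K(\pi, N + j)\) for a \(p\)-torsion group \(\pi\).  Thus \(W_{j+1}\) is
torsion.  As \(N + j > m\), it is also \(E(m)\)-acyclic.  This completes the
inductive step.

Let \(X = \bigcup X_j\).  It is \(E(m)\)-acyclic by the second condition.
It maps to \(W\), so by the first condition it has witnesses of all heights.
It is torsion and has finitely many cells in each dimension, so its homotopy
groups are finite \(p\)-groups.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:main} and corollary~\ref{cor:loc}]
Let \(X\) be as in theorem~\ref{th:detailed}.  Only the last two properties
in theorem~\ref{th:main} remain to be checked.  Let
\(w \co V \to \Omega X\) be adjoint to a witness of height \(n\), and let
\(v \co \Sigma^e V \to V\) be a \(v_n\) self-map.  Every composite
\(w v^k\) is non-zero on \(\rk(n)_*\) and hence is essential.  So the
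\(v_n\)-periodic homotopy groups of \(\Omega X\), and therefore those of
\(X\), are non-zero.

Given \(j \ge 1\), choose \(k\) with \(k e \ge j - 1\).  Then \(w v^k\) is
adjoint to a map \(w' \co \Sigma^{ke - j + 1} V \to \Omega^j X\).  As
\(w v^k\) factors through \(\Sigma^{j-1} w'\), the map \(w'\) is non-zero on
\(\rk(n)_*\).  This proves the theorem.

For the corollary, \(L X\) is contractible because \(X\) is acyclic.  For
\(1 \le n \le m\) the map \(\Omega^j X \to L \Omega^j X\) is a
\(K(n)\)-equivalence; when \(L\) is \(K(m)\)-localisation this is
\cite[Theorem 1.1]{b99}.  Its composite with \(w'\) is therefore non-zero on
\(\rk(n)_*\), and so stays essential after precomposition with any iterate
of the self-map.
\end{proof}

\end{document}
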